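# Tensor modules over Mackey Lie algebras without density or large annihilators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penkov and Serganova proved that the finite length integrable modules with large annihilators over a Mackey Lie algebra form a category equivalent to $\mathbb T_{\mathfrak{sl}(\infty)}$ or $\mathbb T_{\mathfrak o(\infty)}$. They also proved that restriction to a dense subalgebra is an equivalence. We improve both statements. We determine exactly the subalgebras for which restriction is an equivalence, and show that they include discrete subalgebras. In countable dimension, we prove that the large annihilator condition is automatic for weight modules and for modules of dimension less than $2^{\aleph_0}$. This holds over Mackey Lie algebras and over Lie algebras of generalized Jacobi matrices. In particular, it proves Conjecture 8.3 of Penkov and Serganova.

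## 1. Introduction

### 1.1. Setting

The ground field is $\mathbb C$. Write $\mathbb N=\{1,2,\dots\}$ and $\mathfrak c=2^{\aleph_0}$. Let $R$ be an infinite-dimensional space with a nondegenerate bilinear form of one of three types.

- **Type O:** the form is symmetric.
- **Type Sp:** the form is alternating.
- **Type GL:** the form is symmetric, and a grading $R=V\oplus W$ by two totally isotropic subspaces is fixed.

The *Mackey Lie algebra* $\mathfrak G$ consists of all skew-adjoint operators on $R$, required in type GL to preserve the grading. Thus $\mathfrak G$ is $\mathfrak o^M(R)$, $\mathfrak{sp}^M(R)$ or $\mathfrak{gl}^M(V,W)$. Let $\mathfrak g$ be its simple ideal $\mathfrak o(R)$, $\mathfrak{sp}(R)$ or $\mathfrak{sl}(V,W)$.

For a subalgebra $\mathfrak a\subset\mathfrak G$, let $\mathbb T_{\mathfrak a}$ be the full category of $\mathfrak a$-modules isomorphic to finite length subquotients of $T(R)^{\oplus n}$, $n\ge1$. Put $\mathbb T=\mathbb T_{\mathfrak G}$. The subalgebra $\mathfrak a$ is *dense* if, on any finite subset of $R$, every element of $\mathfrak G$ agrees with some element of $\mathfrak a$. For example, $\mathfrak g$ is dense.

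Suppose $\mathfrak a\supset\mathfrak g$. An $\mathfrak a$-module is *integrable* if every finite-dimensional subalgebra of $\mathfrak g$ acts locally finitely. It has *large annihilators* if each vector is killed by $\{x\in\mathfrak a:xE=0\}$ for some finite-dimensional $E\subset R$.

### 1.2. Previous results

**Theorem (Penkov–Serganova [PS, Theorems 5.5 and 7.9, Corollary 7.6]).**

**(I)** *The objects of $\mathbb T$ are exactly the finite length integrable $\mathfrak G$-modules with large annihilators. As a monoidal category, $\mathbb T$ is equivalent to $\mathbb T_{\mathfrak{sl}(\infty)}$ in type GL, and to $\mathbb T_{\mathfrak o(\infty)}$ in types O and Sp.*

**(II)** *If $\mathfrak a$ is dense, restriction $\mathbb T\to\mathbb T_{\mathfrak a}$ is a monoidal equivalence.*

This builds on [PSt, DPS]; see also [SS]. For $\dim R=\aleph_0$, Conjecture 8.3 of [PS] asserts that "large annihilators" in (I) can be replaced by "countable-dimensional", or by a weight module condition.

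Chirvasitu [C] solved three other problems from [PS]. Chirvasitu–Penkov [CP1, CP2] and Penkov–Tsanov [PT] constructed larger universal categories of $\mathfrak G$-modules by adjoining full duals. Harman–Snowden [HS] obtained analogues for automorphism groups of forms of higher degree. To my knowledge, neither density in (II) nor the annihilator condition in (I) has been relaxed, and Conjecture 8.3 has remained open.

### 1.3. New results

The first theorem replaces density by a necessary and sufficient condition. The dimension of $R$ is arbitrary.

**Theorem A.** *For any Lie subalgebra $\mathfrak a\subset\mathfrak G$, the following are equivalent.*

1. *Restriction is a monoidal equivalence $\mathbb T\to\mathbb T_{\mathfrak a}$.*
2. *All but finitely many isomorphism classes of simple objects of $\mathbb T$ remain simple over $\mathfrak a$.*
3. *Every $\mathfrak a$-submodule of an object of $\mathbb T$ is $\mathfrak G$-stable.*
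4. *On any finite subset of $T(R)$, every element of $\mathfrak G$ agrees with some element of $U(\mathfrak a)$.*

The second theorem shows that Theorem A strictly extends (II), and that condition 2 cannot be tested on finitely many modules.

**Theorem B.** *Let $\dim R=\aleph_0$, in any of the three types.*

**(a)** *There are a subalgebra $\mathfrak a\subset\mathfrak G$ satisfying the conditions of Theorem A and an infinite-dimensional nondegenerate subspace $M_0\subset R$ such that*
$$av\notin M_0\qquad\text{for all }0\ne a\in\mathfrak a,\ \ 0\ne v\in M_0 .$$
*In particular, $\mathfrak a$ is not dense, and it is discrete in the topology of pointwise convergence on the discrete space $R$. One can take $\mathfrak a$ to be a free Lie algebra of countable rank.*

**(b)** *For every $d$ there is a subalgebra that fails the conditions of Theorem A, although all simple $\mathfrak G$-subquotients of $T^{\le d}(R)=\bigoplus_{e\le d}R^{\otimes e}$ remain simple over it.*

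Part (b) contrasts with Larsen's alternative in finite dimension, where low tensor powers suffice to recognize a classical group (see [GT]).

For the third theorem let $\dim R=\aleph_0$. A *hyperbolic pair* is a pair $p,q$ with $(p,p)=(q,q)=0$ and $(p,q)=1$. In type GL we also require $p\in V$ and $q\in W$. A *standard basis* of $R$ consists of mutually orthogonal hyperbolic pairs $e_i,f_i$ $(i\in\mathbb N)$. In type O it may also contain one unit vector $e_0$ orthogonal to all the others.

Fix a standard basis. Put $R_i=\langle e_i,f_i\rangle$ for $i\ge1$, and $R_0=\mathbb Ce_0$ or $0$. Let $\mathfrak h\subset\mathfrak G$ consist of all diagonal elements. The Lie algebra of *generalized Jacobi matrices* is
$$\mathfrak j=\Big\{x\in\mathfrak G:\ \text{there is } r \text{ such that } xR_i\subset\bigoplus_{|k-i|\le r}R_k\text{ for all } i\Big\}.$$
It contains $\mathfrak g$ and $\mathfrak h$.

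Call a subalgebra $\mathfrak a\subset\mathfrak G$ *admissible* if it contains $\mathfrak j$ and no proper ideal of $\mathfrak a$ contains $\mathfrak j$. Both $\mathfrak j$ and $\mathfrak G$ are admissible, as are the algebras $\mathfrak{lj}$ and $\mathfrak{pj}$ of [PS, §7.2]; see Lemma 5.1.

**Theorem C.** *Let $\dim R=\aleph_0$ and let $\mathfrak a$ be admissible.*

**(a)** *Let $M$ be any $\mathfrak a$-module that has dimension less than $\mathfrak c$ or is an $\mathfrak h$-weight module. Then $M$ has large annihilators, and it extends uniquely to a $\mathfrak G$-module with large annihilators.*

**(b)** *For a finite length integrable $\mathfrak a$-module $M$,*
$$M\in\mathbb T_{\mathfrak a}\iff\dim M\le\aleph_0\iff\dim M<\mathfrak c\iff M\text{ is an $\mathfrak h$-weight module}.$$

Thus the category of **all** finite length integrable $\mathfrak a$-modules of dimension less than $\mathfrak c$ is equivalent to $\mathbb T_{\mathfrak{sl}(\infty)}$ or $\mathbb T_{\mathfrak o(\infty)}$. The case $\mathfrak a=\mathfrak G$ yields Conjecture 8.3 of [PS] (Corollary 6.1). The case $\mathfrak a=\mathfrak j$ gives an intrinsic description of $\mathbb T_{\mathfrak j}$, which [PS] defines through the tensor algebra. Part (a) assumes neither integrability nor finite length, and the bound $\mathfrak c$ is optimal.

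## 2. Known facts

Besides (I) and (II), we use the following facts. For (T1)–(T3), see [PSt], [DPS] and [PS, §§4–5]. They pass to $\mathfrak G$ by the equivalences of [PS, Theorems 5.5 and 7.9].

**(T1)** Each $R^{\otimes d}$, including $R^{\otimes0}=\mathbb C$, is an injective object of $\mathbb T$. Every object embeds in a finite direct sum of these.

**(T2)** The space $R^{[d]}\subset R^{\otimes d}$ of tensors killed by all contractions is semisimple. Its simple summands are said to have *degree* $d$. Every simple object has a unique degree, and those of positive degree are infinite-dimensional. Each simple object of degree $d$ is isomorphic to $cR^{[d]}$ for a Young symmetrizer $c$. In type GL, $c$ means the projection onto some $V^{\otimes m}\otimes W^{\otimes(d-m)}$ followed by a product of two Young symmetrizers.

**(T3)** The space $\operatorname{Hom}_{\mathfrak G}(R^{\otimes d},\mathbb C)$ is spanned by complete contractions. In type GL these are taken separately on each tensor product of copies of $V$ and $W$. In particular, the space is zero for odd $d$.

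**(T4)** [PS, Lemma 7.8] A $\mathfrak g$-module with large annihilators extends uniquely to a $\mathfrak G$-module with large annihilators.

We also use the Gram–Schmidt process in dimension at most $\aleph_0$. Nondegenerately paired spaces have dual bases [M]. A nondegenerate symmetric or alternating space has a basis of mutually orthogonal hyperbolic pairs and at most one unit vector.

## 3. Proof of Theorem A

**3 ⇔ 4.** To obtain 4, apply 3 to the $\mathfrak a$-submodule generated by $(t_1,\dots,t_n)\in T^{\le d}(R)^{\oplus n}$. The converse follows from (T1).

**3 ⇒ 1.** Restriction preserves lengths, so it takes values in $\mathbb T_{\mathfrak a}$. It is faithful and monoidal. It is full because the graph of an $\mathfrak a$-homomorphism is $\mathfrak G$-stable. An object of $\mathbb T_{\mathfrak a}$ is finitely generated, so it is an $\mathfrak a$-subquotient of some $T^{\le d}(R)^{\oplus n}$. By 3 it is a $\mathfrak G$-subquotient.

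**1 ⇒ 2.** Equivalences preserve simple objects, and $\mathbb T_{\mathfrak a}$ is closed under submodules.

**2 ⇒ 3.** Choose $s$ such that all simple objects of degree greater than $s$ remain simple over $\mathfrak a$.

*Step 1: if $L$ is simple of degree $d>0$, then $\operatorname{Hom}_{\mathfrak a}(L,\mathbb C)=0$.*

Write $L=cR^{[d]}$. Call a tensor *isotropic* if it lies in $I^{\otimes d}$ for some totally isotropic $I\subset R$. The module $L$ contains a nonzero isotropic tensor, namely $c(z_1\otimes\dots\otimes z_d)$ for independent vectors $z_i$ spanning a totally isotropic subspace. In type GL, take the first $m$ of them in $V$ and the others in $W$.

The Lie algebra $\mathfrak g$ is spanned by nilpotent operators $y$. For these, the isometries $\exp(\tau y)$, $\tau\in\mathbb C$, preserve the set of isotropic tensors in $L$. The span of this set is therefore $\mathfrak g$-stable, hence $\mathfrak G$-stable by density, and hence equal to $L$.

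Suppose $0\ne\omega\in\operatorname{Hom}_{\mathfrak a}(L,\mathbb C)$. Choose an isotropic $t\in L$ with $\omega(t)\ne0$, and choose $k$ with $dk>s$. Then
$$t^{\otimes k}\in L^{\otimes k}\cap R^{[dk]},\qquad \omega^{\otimes k}(t^{\otimes k})\ne0.$$
By (T2), $\omega^{\otimes k}$ is nonzero on a simple $\mathfrak G$-submodule of degree $dk$. This submodule is infinite-dimensional and simple over $\mathfrak a$, so it has no nonzero $\mathfrak a$-invariant functional. This is a contradiction.

*Step 2: $\operatorname{Hom}_{\mathfrak a}(X,Y)=\operatorname{Hom}_{\mathfrak G}(X,Y)$ for all $X,Y\in\mathbb T$.*

Let $[X:\mathbb C]$ denote the multiplicity of $\mathbb C$ in a $\mathfrak G$-composition series. By Step 1 and the injectivity of $\mathbb C$ in $\mathbb T$,
$$\dim\operatorname{Hom}_{\mathfrak a}(X,\mathbb C)\le[X:\mathbb C]=\dim\operatorname{Hom}_{\mathfrak G}(X,\mathbb C).$$
This settles the case $Y=\mathbb C$.

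In general, (T1) lets us assume $Y=R^{\otimes d}$. This module has a nondegenerate invariant form. If $\varphi:X\to Y$ is $\mathfrak a$-linear, then $v\otimes t\mapsto(\varphi v,t)$ is an $\mathfrak a$-invariant functional on $X\otimes Y$, so it is $\mathfrak G$-invariant. For $g\in\mathfrak G$ this gives
$$(\varphi(gv),t)=-(\varphi v,gt)=(g\varphi v,t).$$
Hence $\varphi$ is $\mathfrak G$-linear.

*Step 3: condition 3 holds for $X\in\mathbb T$ if all composition factors of $X$ remain simple over $\mathfrak a$.*

Such an $X$ has finite length over $\mathfrak a$. A nonzero $\mathfrak a$-submodule $P$ therefore contains a simple submodule $P_0$. By Jordan–Hölder, $P_0$ is isomorphic to the restriction of a simple object of $\mathbb T$. By Step 2, $P_0$ is $\mathfrak G$-stable. Now apply induction on length to $P/P_0\subset X/P_0$.

*Step 4: the general case.*

Let $P$ be an $\mathfrak a$-submodule of $X=T^{\le d}(R)^{\oplus n}$. Choose a simple $L\subset R^{[\ell]}$ with $\ell>d+s$. We claim that all composition factors of $X\otimes L$ have degree greater than $s$.

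Otherwise, (T1) gives a nonzero morphism $R^{\otimes d'}\otimes L\to R^{\otimes s'}$ with $d'\le d$ and $s'\le s$. Hence there is a nonzero $\mathfrak G$-invariant functional on $R^{\otimes(d'+s')}\otimes L$. By (T1) and (T3), it is the restriction of a linear combination of complete contractions. Since $\ell>d'+s'$, each of these contracts two of the last $\ell$ positions, and so vanishes on $R^{\otimes(d'+s')}\otimes L$. This proves the claim.

By Step 3, $P\otimes L$ is $\mathfrak G$-stable. For $g\in\mathfrak G$, $p\in P$ and $0\ne l\in L$, we obtain
$$gp\otimes l=g(p\otimes l)-p\otimes gl\in P\otimes L.$$
Thus $gp\in P$. ∎

## 4. Proof of Theorem B

We adjoin generators one at a time. A polynomial in each new generator will act on the old tensors as a prescribed finite rank operator. This uses the eigenvalue argument behind Chevalley's theory of replicas. At the same time, every new Lie polynomial will move every nonzero old vector out of the old space. In part (b) we also preserve a form of high degree, an idea suggested by the stabilizers studied in [HS].

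A *formed space* is a space of dimension $\aleph_0$ with a possibly degenerate form of the given type. In type GL, formed spaces, their embeddings, complements and operators are all graded.

### 4.1. Free extensions

Let $Y$ be a finite set of letters and let $x$ be one more letter. Write $\mathfrak f(Y)\subset\mathfrak f(Y,x)$ for the free Lie algebras. Put $U=\mathbb C\langle Y,x\rangle$ and $UY=\bigoplus_{y\in Y}Uy$.

Suppose that the letters of $Y$ act on a space $M$, and that $x$ acts on a space $N=M\oplus N_0$. The *free extension* is the $U$-module
$$M'=N\oplus(UY\otimes N_0).$$
On the second summand, $U$ acts by left multiplication. On $N$, the letter $x$ acts as given, and $y(m+n)=ym+y\otimes n$ for $y\in Y$, $m\in M$, $n\in N_0$. On tensor powers, letters act as derivations.

**Lemma 4.1.** *Let $\omega$ be an $x$-invariant functional on $N^{\otimes D}$ whose restriction to $M^{\otimes D}$ is $Y$-invariant. Then $\omega$ extends to an $\mathfrak f(Y,x)$-invariant functional on $(M')^{\otimes D}$.*

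*Proof.* Let $P_n$ be the sum of $N$ and all $w\otimes N_0$, where $w\in UY$ is a word of length at most $n$. For each letter $z$ define $Q_{n,z}\subset P_n$ by
$$Q_{0,x}=N,\qquad Q_{0,y}=M\ \ (y\in Y),\qquad Q_{n,z}=P_{n-1}\ \ (n\ge1).$$
Then $zQ_{n,z}\subset P_n$, and the map
$$\bigoplus_zP_n/Q_{n,z}\longrightarrow P_{n+1}/P_n,\qquad(p_z)\mapsto\sum_z zp_z\tag{1}$$
is bijective.

Suppose $\omega$ has been defined on $P_n^{\otimes D}$ and kills every $z(Q_{n,z}^{\otimes D})$. This holds for $n=0$. Let $t_z\in P_n^{\otimes D}$ satisfy $\sum_z zt_z\in P_n^{\otimes D}$. Project the $j$-th tensor position to $P_{n+1}/P_n$. Only the terms in which $z$ acts in position $j$ survive, so injectivity of (1) gives
$$t_z\in P_n^{\otimes(j-1)}\otimes Q_{n,z}\otimes P_n^{\otimes(D-j)}.$$
This holds for every $j$, so $t_z\in Q_{n,z}^{\otimes D}$.

Thus $\omega$ kills $P_n^{\otimes D}\cap\sum_z z(P_n^{\otimes D})$. It therefore extends to a functional on $P_{n+1}^{\otimes D}$ that kills every $z(P_n^{\otimes D})$. Induction on $n$ finishes the proof. ∎

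In particular, suppose $N$ is a formed space and the given operators on $M$ and $N$ are skew-adjoint. Then the form extends to an invariant form of the same type on $M'$. To see this, apply the lemma with $D=2$ and symmetrize or antisymmetrize. In type GL, also discard the components pairing two vectors of the same grade.

**Lemma 4.2.** *Assume that $xv\notin M$ for all $0\ne v\in M$. Then $av\notin M$ for all $0\ne v\in M$ and all $a\in\mathfrak f(Y,x)\setminus\mathfrak f(Y)$.*

*Proof.* After subtracting an element of $\mathfrak f(Y)$, we may assume that every monomial of $a$ contains $x$. Let $r$ be the highest $Y$-degree occurring in $a$, and let $a_r$ be the corresponding component. If $r=0$, then $a$ is a nonzero multiple of $x$, and we are done.

Let $r\ge1$. Write
$$a_r=\sum_{i=0}^nu_ix^i,\qquad u_i\in UY,\quad u_n\ne0.$$
By the PBW theorem, $\mathfrak f(Y,x)\cap UY=\mathfrak f(Y)$. Hence $n\ge1$.

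Let $\partial$ be the derivation of $U$ with $\partial x=1$ and $\partial Y=0$. It sends Lie polynomials to scalars and kills their brackets. Hence $\partial a_r=0$, which means $\partial u_i=-(i+1)u_{i+1}$, with $u_{n+1}=0$.

Let $\pi:N\to N_0$ be the projection along $M$. The component of $av$ of $Y$-degree $r$ in $UY\otimes N_0$ is
$$\sum_{i=1}^nu_i\otimes\pi(x^iv).$$
Applying $\partial^{n-1}\otimes1$ to it gives $(-1)^{n-1}n!\,u_n\otimes\pi(xv)\ne0$. So $av\notin M$. ∎

### 4.2. The construction

For a hyperbolic pair $p,q$, put
$$h_{p,q}(v)=(v,q)p-(p,v)q.$$
This defines a skew-adjoint operator on every formed space containing $p$ and $q$. It is diagonalizable with eigenvalues $1,-1,0$, and it depends linearly on $p\otimes q$.

In a nondegenerate space, the span of the $h_{p,q}$ contains $\mathfrak g$. Indeed, let $E$ be a nondegenerate subspace of large finite dimension. The $h_{p,q}$ with $p,q\in E$ span a conjugation-invariant, noncentral subspace of the classical Lie algebra of $E$. This subspace contains the simple derived algebra.

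Fix the following data:

- a finite-dimensional space $Z$ with a nondegenerate symmetric form;
- a diagonalizable skew-adjoint operator $s$ on $Z$, with set of eigenvalues $\Theta=-\Theta$;
- a vector $z\in Z$ with $(z,z)=1$ and $sz\notin\mathbb Cz$.

We construct formed spaces $M_0\subset M_1\subset\cdots$, with skew-adjoint operators $x_1,\dots,x_k$ on $M_k$. Start with a nondegenerate $M_0$.

Given $M_k$, choose a hyperbolic pair $p,q\in M_k$. Embed $M_k$ in a nondegenerate formed space $\widehat M_k$ by adjoining vectors dual to a basis of its radical. Put
$$N=\widehat M_k\otimes Z,\qquad x_{k+1}=h_{p,q}\otimes1+1\otimes s,$$
and identify $M_k$ with $M_k\otimes z\subset N$. Let $M_{k+1}$ be the free extension, with a form supplied by Lemma 4.1.

The pairs are scheduled as follows. For each $k$, choose countably many hyperbolic pairs in $M_k$ whose tensors $p\otimes q$ span the same space as those of all hyperbolic pairs in $M_k$. By a diagonal enumeration, use each chosen pair at infinitely many later steps.

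The union $\bigcup M_k$ is nondegenerate, because each intermediate space $N$ is. It has dimension $\aleph_0$, so we may identify it with $R$. Let $\mathfrak a\subset\mathfrak G$ be the subalgebra generated by the $x_k$.

**Lemma 4.3.** *Suppose that no sum of at most $2d$ elements of $\Theta$, repetitions allowed, is a nonzero integer. Then, on any finite subset of $T^{\le d}(R)$, every element of $\mathfrak G$ agrees with some element of $U(\mathfrak a)$.*

*Proof.* By linearity and the density of $\mathfrak g$, it suffices to treat $h_{p,q}$ for a scheduled pair. Choose a step $k$ that uses this pair and is so late that the finite subset lies in $T^{\le d}(M_k)$.

On $T^{\le d}(N)$, the operators $h_{p,q}\otimes1$ and $1\otimes s$ induce commuting diagonalizable operators $H$ and $S$ with finitely many eigenvalues. The eigenvalues $j$ of $H$ are integers. The eigenvalues $\sigma$ of $S$ are sums of at most $d$ elements of $\Theta$. By hypothesis, $j+\sigma$ determines $j$. Interpolation gives a polynomial $f$ with $H=f(H+S)$. Thus $f(x_{k+1})\in U(\mathfrak a)$ agrees with $h_{p,q}$ on $T^{\le d}(M_k)$. ∎

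### 4.3. Proof of Theorem B(a)

Let $Z$ have a hyperbolic basis $z^+,z^-$. Put $sz^\pm=\pm\sqrt2\,z^\pm$ and $z=(z^++z^-)/\sqrt2$. Lemma 4.3 applies for every $d$, so $\mathfrak a$ satisfies condition 4 of Theorem A.

Since $sz\notin\mathbb Cz$, we have $x_{k+1}v\notin M_k$ for all $0\ne v\in M_k$. Let $a$ be a nonzero Lie polynomial whose highest-numbered letter is $x_{k+1}$. Lemma 4.2 gives $av\notin M_k$ for all $0\ne v\in M_k$, and in particular for all $0\ne v\in M_0$. So $\mathfrak a$ is free on the $x_k$ and has the stated property.

The annihilator in $\mathfrak a$ of any $0\ne v\in M_0$ is zero, so $\mathfrak a$ is discrete. For a hyperbolic pair $p,q\in M_0$, no element of $\mathfrak a$ agrees with $h_{p,q}$ on $p$. So $\mathfrak a$ is not dense. ∎

### 4.4. Proof of Theorem B(b)

We may assume $d\ge1$. Put $D=2d+1$. For integers $|j|\le D$ and $1\le i<D$, choose numbers $\theta_{j,i}$ that together with $1$ are linearly independent over $\mathbb Q$. Set
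$$\theta_{j,D}=j-\sum_{i<D}\theta_{j,i}.$$
Let $Z$ have a basis of mutually orthogonal hyperbolic pairs $z^\pm_{j,i}$, for $|j|\le D$ and $1\le i\le D$. Put $sz^\pm_{j,i}=\pm\theta_{j,i}z^\pm_{j,i}$. Let $z$ be the sum of these basis vectors, scaled so that $(z,z)=1$.

An integer combination $\sum n_{j,i}\theta_{j,i}$ is rational only if $n_{j,1}=\dots=n_{j,D}$ for every $j$. If also $\sum|n_{j,i}|\le2d<D$, then all the coefficients vanish. So Lemma 4.3 applies, and every simple $\mathfrak G$-subquotient of $T^{\le d}(R)$ remains simple over $\mathfrak a$.

We now construct a nonzero $\mathfrak a$-invariant functional on $R^{\otimes D}$. Let $\zeta_j\in(Z^{\otimes D})^*$ be the coefficient of $z^-_{j,1}\otimes\dots\otimes z^-_{j,D}$, scaled so that $\zeta_j(z^{\otimes D})=1$. It is supported on the $s$-eigenspace of eigenvalue $-j$.

Start with any nonzero functional on $M_0^{\otimes D}$. Given a functional $\omega$ on $M_k^{\otimes D}$ invariant under $x_1,\dots,x_k$, extend it linearly to $\widehat M_k^{\otimes D}$. Write it as $\sum_{|j|\le D}\omega_j$, where $\omega_j$ is supported on the $h_{p,q}$-eigenspace of eigenvalue $j$. The functional
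$$\sum_j\omega_j\otimes\zeta_j\quad\text{on}\quad N^{\otimes D}=\widehat M_k^{\otimes D}\otimes Z^{\otimes D}$$
is $x_{k+1}$-invariant and restricts to $\omega$ on $M_k^{\otimes D}$. Lemma 4.1 extends it to an invariant functional on $M_{k+1}^{\otimes D}$.

In the limit we get $\operatorname{Hom}_{\mathfrak a}(R^{\otimes D},\mathbb C)\ne0$. Since $D$ is odd, (T3) shows that restriction is not full. ∎

## 5. Proof of Theorem C

For a subalgebra $\mathfrak b\subset\mathfrak G$, let $\mathfrak b_{>n}$ be the annihilator of $R_0\oplus\dots\oplus R_n$ in $\mathfrak b$. Since $\mathfrak g$ is dense,
$$\mathfrak b=\mathfrak g+\mathfrak b_{>n}\qquad\text{whenever }\mathfrak b\supset\mathfrak g.\tag{2}$$

We first justify the examples of admissible subalgebras.

**Lemma 5.1.** *Let $\mathfrak a\supset\mathfrak j$. Suppose that, together with any $x$, the subalgebra $\mathfrak a$ contains every element of $\mathfrak G$ whose matrix support lies in that of $x$. Then $\mathfrak a$ is admissible.*

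*Proof.* Define $h\in\mathfrak h$ by $he_i=ie_i$ and $hf_i=-if_i$. Its diagonal entries are distinct. Given $x\in\mathfrak a$, delete its diagonal and divide each remaining entry by the corresponding eigenvalue of $\operatorname{ad}h$. Entries linked by skew-adjointness are divided by the same number, so the result $x'$ lies in $\mathfrak a$. Since $x-[h,x']\in\mathfrak h$, the ideal generated by $\mathfrak h$ is all of $\mathfrak a$. ∎

### 5.1. Subalgebras of small codimension

In this subsection the type is GL. We identify $\mathfrak j$ with the $\mathbb N\times\mathbb N$ matrices having finitely many nonzero diagonals. For $a\in\mathbb C^{\mathbb N}$, put
$$\xi(a)=\sum_ia_iE_{i,i+1}.$$
For $A\subset\mathbb N$, we regard $\mathbb C^A$ as the space of sequences supported on $A$.

**Lemma 5.2.** *A subspace of $\mathbb C^A$ of codimension less than $\mathfrak c$ contains a function with only finitely many zeros in $A$.*

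*Proof.* We may assume that $A$ is infinite. A nontrivial linear combination of the functions $i\mapsto(i-\lambda)^{-1}$, $\lambda\in\mathbb C\setminus\mathbb N$, has finitely many zeros. So these functions span a space of dimension $\mathfrak c$, which must meet the given subspace nontrivially. ∎

**Lemma 5.3.** *The matrices $\xi(a)$ and $\xi(a)^T$, with $a$ supported on $\{i>n\}$, generate $\mathfrak j_{>n}$.*

*Proof.* Put $u=\sum_{i>n}E_{i,i+1}$ and $a_n=0$. For $r\ge1$,
$$[\xi(a),u^T]=\sum_{i>n}(a_i-a_{i-1})E_{ii},\qquad\Big[u,\sum_{i>n}a_iE_{i,i+r}\Big]=\sum_{i>n}(a_{i+1}-a_i)E_{i,i+r+1}.$$
In both formulas the coefficients on the right can be prescribed arbitrarily. This gives the main diagonal and, by induction, all upper diagonals. Transposition gives the lower ones. ∎

**Proposition 5.4.** *In type GL, every subalgebra $\mathfrak k\subset\mathfrak j$ of codimension less than $\mathfrak c$ contains some $\mathfrak j_{>n}$.*

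*Proof.* Call $A\subset\mathbb N$ *good* if $\xi(\mathbb C^A)\subset\mathfrak k$. Call it *almost good* if it becomes good after removing a finite set. Both classes are closed under subsets and finite unions.

*Step 1: there is no infinite family of pairwise disjoint sets that are not good.* This step adapts an argument of Dixon, Neumann and Thomas for symmetric groups [DNT].

Suppose there is such a family. Replace each set by its even or odd part, and pass to a subfamily, so that all the integers involved have the same parity. Index the sets as $A_{k,l}$ with $k,l\in\mathbb N$, and put $A_k=\bigcup_lA_{k,l}$.

The blocks $\{i,i+1\}$, for $i\in\bigcup_k A_k$, are disjoint. Let $P_k$ be the direct product of the copies of $\mathfrak{sl}_2$ on the blocks with $i\in A_k$. Then $P=\prod_kP_k$ is a subalgebra of $\mathfrak j$.

If $\mathfrak k\cap P$ had proper image in every $P_k$, then $P/(\mathfrak k\cap P)$ would surject onto $\mathbb C^{\mathbb N}$, which has dimension $\mathfrak c$. So $\mathfrak k\cap P$ projects onto some $P_k$. It follows that $\mathfrak k\cap P_k$ is an ideal of $P_k$.

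By Lemma 5.2, this ideal contains $\xi(b)$ for some $b\in\mathbb C^{A_k}$ with finitely many zeros in $A_k$. Bracketing with diagonal elements of $P_k$ gives $\xi(ab)\in\mathfrak k$ for all $a\in\mathbb C^{A_k}$. So $A_k$ is almost good. The finite exceptional set misses some $A_{k,l}$, which is then good. This is a contradiction.

*Step 2: if $p\ge2$ and $A+p$ is good, then $A$ is almost good.*

By splitting $A$ into finitely many parts, we may assume that it lies in one residue class modulo $p+2$. The intervals $[i,i+p+1]$, for $i\in A$, are then disjoint. For $0\le r,t\le p+1$ and $a\in\mathbb C^A$, put
$$e_{rt}(a)=\sum_{i\in A}a_iE_{i+r,i+t}\in\mathfrak j.$$
These elements multiply as elementary matrices over the ring $\mathbb C^A$.

By Lemma 5.2, there are $b,c\in\mathbb C^A$ with finitely many zeros in $A$ such that $e_{0p}(b)$ and $e_{p+1,1}(c)$ lie in $\mathfrak k$. By hypothesis, $e_{p,p+1}(a)\in\mathfrak k$ for all $a\in\mathbb C^A$. Hence
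$$\xi(abc)=\big[[e_{0p}(b),e_{p,p+1}(a)],\,e_{p+1,1}(c)\big]\in\mathfrak k$$
for all $a\in\mathbb C^A$. So $A$ is almost good.

*Step 3: $\mathbb N$ is almost good.*

If not, we can choose sets $\mathbb N=C_0\supset C_1\supset\cdots$, none of them almost good, such that $C_k$ is a residue class modulo $2^k$. For $k\ge1$, the sets
$$C_{k+1}+2^k\subset C_k\setminus C_{k+1}$$
are pairwise disjoint. By Step 2, none of them is good. This contradicts Step 1.

Finally, apply Step 3 to both $\mathfrak k$ and its transpose, and use Lemma 5.3. ∎

### 5.2. Modules over $\mathfrak j$

**Proposition 5.5.** *In any type, let $M$ be a $\mathfrak j$-module that has dimension less than $\mathfrak c$ or is an $\mathfrak h$-weight module. Then each $m\in M$ is killed by some $\mathfrak j_{>n}$.*

*Proof. Type GL.* If $\dim M<\mathfrak c$, apply Proposition 5.4 to the annihilator of $m$.

If $M$ is a weight module, we may assume that $m$ has a weight $\lambda$. For $h=\operatorname{diag}(h_i)$, put $(\delta h)_i=h_i-h_{i+1}$. The map $\delta:\mathfrak h\to\mathbb C^{\mathbb N}$ is surjective, and
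$$\xi((\delta h)a)\,m=(h-\lambda(h))\,\xi(a)m.$$
Therefore $J=\{a:\xi(a)m=0\}$ is an ideal of the ring $\mathbb C^{\mathbb N}$. The same formula shows that
$$\xi(\mathbb C^{\mathbb N})m\subset U(\mathfrak h)\,\xi(1)m.$$
The right side is finite-dimensional, since $\xi(1)m$ is a finite sum of weight vectors. So $J$ has finite codimension. By Lemma 5.2, the ideal $J$ contains all sequences supported on $\{i>n\}$, for some $n$. The same argument applies to $\xi(a)^T$, and Lemma 5.3 finishes this case.

*Types O and Sp.* Put $\varepsilon=-1$ in type O and $\varepsilon=1$ in type Sp. In the basis $(e_i)_{i>n},(f_i)_{i>n}$, the algebra $\mathfrak j_{>n}$ consists of the matrices
$$(A,B,C):=\begin{pmatrix}A&B\\C&-A^T\end{pmatrix},\qquad B^T=\varepsilon B,\quad C^T=\varepsilon C,$$
where $A,B,C$ have finitely many nonzero diagonals.

Let $\mathfrak l\subset\mathfrak j_{>0}$ be the subalgebra defined by $B=C=0$. Define $\mathfrak l'$ in the same way, after replacing the pair $e_i,f_i$ by $f_i,-\varepsilon e_i$ for every even $i\in\mathbb N$. Both are Jacobi algebras of type GL with diagonal subalgebra $\mathfrak h$. By the first case, $m$ is killed by $\mathfrak l_{>n}$ and $\mathfrak l'_{>n}$ for some even $n$.

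It remains to show that these two subalgebras generate $\mathfrak j_{>n}$. Put
$$B_0=\sum_{i>n,\ i\text{ odd}}(E_{i,i+1}+\varepsilon E_{i+1,i}).$$
Then $(0,B_0,0)\in\mathfrak l'_{>n}$, and $B_0^{-1}=\varepsilon B_0$ on the indices greater than $n$. Given $B$, take $A=\frac12BB_0^{-1}$. We obtain
$$[(A,0,0),(0,B_0,0)]=(0,\,AB_0+B_0A^T,\,0)=(0,B,0).$$
The matrices $(0,0,C)$ are obtained symmetrically. ∎

### 5.3. Completion of the proof

**(a)** Let $\rho$ denote the action of $\mathfrak a$ on $M$. By Proposition 5.5 and (T4), $\rho|_{\mathfrak g}$ extends uniquely to an action $\rho_0$ of $\mathfrak G$ with large annihilators. Put $\tau=\rho-\rho_0|_{\mathfrak a}$. We must show that $\tau=0$.

Let $x\in\mathfrak a$ and $y\in\mathfrak g$. Then $[x,y]\in\mathfrak g$, so
$$[\tau(x),\rho_0(y)]=\rho([x,y])-\rho_0([x,y])=0.$$
By (2), on any finite subset of $M$ each operator in $\rho_0(\mathfrak G)$ agrees with one in $\rho_0(\mathfrak g)$. Applying this to the subsets $\{m,\tau(x)m\}$ shows that $\tau(x)$ commutes with all of $\rho_0(\mathfrak G)$.

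Now expand $[\rho(x),\rho(x')]$ using $\rho=\rho_0+\tau$. This gives
$$\tau([x,x'])=[\tau(x),\tau(x')]\qquad(x,x'\in\mathfrak a).$$
So $\ker\tau$ is an ideal of $\mathfrak a$.

Given $m\in M$, choose $n$ such that both $\rho(\mathfrak j_{>n})$ and $\rho_0(\mathfrak j_{>n})$ kill $m$. Since $\tau(\mathfrak g)=0$, equation (2) gives $\tau(\mathfrak j)m=0$. Thus $\mathfrak j\subset\ker\tau$, and admissibility forces $\tau=0$.

**(b)** Subquotients of $T(R)^{\oplus n}$ are weight modules of dimension at most $\aleph_0$. Conversely, let $M$ be integrable of finite length, and assume that $\dim M<\mathfrak c$ or that $M$ is a weight module. Its extension from (a) is an integrable $\mathfrak G$-module of finite length with large annihilators. By (I), this extension is a subquotient of some $T(R)^{\oplus n}$. Hence $M\in\mathbb T_{\mathfrak a}$. ∎

## 6. Consequences and sharpness

As in [PS, §8], let $\mathfrak h^M$ range over the maximal subalgebras of $\mathfrak G$ that act semisimply on $R$. As in [PS, §3.2], semisimplicity over such a subalgebra means the existence of a weight decomposition.

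**Corollary 6.1 (Conjecture 8.3 of [PS]).** *Let $\dim R=\aleph_0$, and let $M$ be a finite length integrable $\mathfrak G$-module. The following are equivalent:*

- *$M\in\mathbb T$;*
- *$\dim M\le\aleph_0$;*
- *$M$ is semisimple over some $\mathfrak h^M$;*
- *$M$ is semisimple over every $\mathfrak h^M$.*

*Proof.* By Theorem C(b), it suffices to show that the subalgebras $\mathfrak h^M$ are exactly the diagonal subalgebras of standard bases. A diagonal subalgebra is self-centralizing, so it is maximal.

Conversely, decompose $R=\bigoplus R^\alpha$ under $\mathfrak h^M$. The space $R^\alpha$ is paired nondegenerately with $R^{-\alpha}$ and is orthogonal to all other weight spaces. In type GL, choose dual bases of $V^\alpha$ and $W^{-\alpha}$ for every $\alpha$. In types O and Sp, choose dual bases of $R^\alpha$ and $R^{-\alpha}$ for each pair $\pm\alpha\ne0$, and apply Gram–Schmidt to $R^0$. The result is a standard basis in which $\mathfrak h^M$ is diagonal. By maximality, $\mathfrak h^M$ is the full diagonal subalgebra. ∎

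**Corollary 6.2.** *Let $\mathfrak a$ be admissible.*

1. *Every subalgebra $\mathfrak k\subset\mathfrak a$ of codimension less than $\mathfrak c$ contains some $\mathfrak a_{>n}$.*
2. *The category $\mathbb T_{\mathfrak a}$ is closed under extensions in the category of all $\mathfrak a$-modules.*

*Proof.* By PBW, the module $U(\mathfrak a)\otimes_{U(\mathfrak k)}\mathbb C$ has dimension less than $\mathfrak c$, and the annihilator in $\mathfrak a$ of its generator is $\mathfrak k$. So Theorem C(a) gives 1.

Finite length and countable dimension are preserved by extensions. So is integrability, because enveloping algebras of finite-dimensional Lie algebras are Noetherian. So Theorem C(b) gives 2. ∎

Statement 2 fails for $\mathfrak{sl}(\infty)$ itself. For $\phi\in V^*\setminus W$, the module $W+\mathbb C\phi$ is an extension of $\mathbb C$ by $W$ that does not have large annihilators.

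Finally, the hypotheses of Theorem C are sharp in the following senses.

- **The bound $\mathfrak c$.** The $\mathfrak{gl}^M(V,W)$-module $V^*/W$ is simple [PS, §8] and has dimension $\mathfrak c$. It is trivial over $\mathfrak g$, hence integrable. It does not lie in $\mathbb T$.

- **Integrability in (b).** Let $\mathfrak{gl}^M(V,W)$ act on $t_1^{1/2}\,\mathbb C[t_2/t_1,t_3/t_1,\dots]$ by the operators $\sum x_{ij}t_i\,\partial/\partial t_j$. This is a simple weight module of countable dimension. It is not integrable, since $E_{21}$ does not act locally finitely.

- **Admissibility.** Suppose that $\mathfrak j$ lies in a proper ideal $\mathfrak i$ of $\mathfrak a$. Choose $0\ne x\in\mathfrak a/\mathfrak i$. By PBW, $x-1$ lies in a maximal left ideal of $U(\mathfrak a/\mathfrak i)$. The quotient is a nontrivial simple $\mathfrak a$-module killed by $\mathfrak j$, so it is an integrable weight module. By (2), it does not have large annihilators. Thus, among the subalgebras containing $\mathfrak j$, the conclusions of Theorem C hold exactly for the admissible ones.
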